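\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\one}{\mathbf 1}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the Allegretto-Piepenbrink theorem]
{A short proof of the Allegretto-Piepenbrink theorem\\
for strongly local Dirichlet forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P05, 31C25, 81Q10}

\begin{document}

\begin{abstract}
We give a short proof, under fewer hypotheses, of the theorem of Lenz,
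Stollmann and Veseli\'c that locates the bottom of the spectrum of a perturbed
Dirichlet form by means of positive weak solutions.
\end{abstract}

\maketitle

\section*{Introduction}

The bottom $E_0$ of the spectrum of a Schr\"odinger type operator $H$ is the
supremum of the energies $E$ at which $H\Phi=E\Phi$ has a positive solution.
This statement is named after Allegretto \cite{Al} and Piepenbrink \cite{Pi};
see also \cite{Ag,CFKS,MP,Si}.

Lenz, Stollmann and Veseli\'c \cite{LSV} proved it for $H=H_0+\nu$, where $H_0$
generates a strictly local Dirichlet form and $\nu$ is a measure. Their
treatment, surveyed in \cite{LSV2}, is the only one we know of that covers the
whole theorem in this generality. Related results for graphs and nonlocal forms
are in \cite{FLW,HK}. Here we give a simpler proof of the theorem of \cite{LSV}.
After the preliminaries in Section~1, we take its two halves in turn.

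The first half says that a positive supersolution $\Phi$ forces $E\le E_0$. In
\cite{LSV} one divides by $\Phi$, and both $\Phi$ and $\Phi^{-1}$ have to be
locally bounded. In Section~2 we instead cut a test function into thin slices
along multiples of $\Phi$. This needs neither these bounds nor the energy
measure. Slicing along constants is Maz'ya's truncation method, cf.\
\cite{BCLS}. The link between supersolutions and truncation is known from
\cite{Ou} and \cite[Section~3]{Sch}. The closest statement we know is the remark
in \cite{Sch} that a semibounded form with the second Beurling-Deny property is
nonnegative. For other ways of handling unbounded supersolutions see
\cite{BOP,Fi}.

The second half produces positive solutions from a Harnack principle. The proof
in \cite{LSV} needs irreducibility of the perturbed form, which is deferred to
another paper. It improves weak convergence of approximate solutions to strong
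convergence, using a compact embedding and two applications of a Caccioppoli
inequality from \cite{BLS}. It then passes to convergence quasi-everywhere and
treats $\nu_-$ and $\nu_+$ by separate arguments. In Section~3 we replace all of
this by one weak limit in the domain of the \emph{perturbed} form. The equation
is linear, so it survives the limit, and the Harnack principle itself shows that
the limit is positive. Irreducibility is not assumed, compactness of the
embedding is used only for $E=E_0$, and no uniformity in $E$ is required. The
scheme of solving on an exhaustion and normalising is classical
\cite{CFKS,FS,Si}, and weak limits were used for singular potentials in
Euclidean space in \cite{JMV}.

The ground state representation of \cite{LSV} plays no role in these proofs. We
recover it in Section~4. Besides textbook material we quote only two properties
of the intrinsic metric, (S1) and (S2) below.

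\section{Preliminaries on strongly local forms and measure perturbations}

\subsection*{Dirichlet forms}
Let $X$ be a locally compact separable metric space and $m$ a Radon measure of
full support. We write $\|\cdot\|$ and $(\cdot|\cdot)$ for the norm and the
scalar product of $L^2(X,m)$. Let $(\cE,\cD)$ be a regular, strongly local
Dirichlet form with generator $H_0$, and give $\cD$ the norm
$(\cE[u]+\|u\|^2)^{1/2}$, where $\cE[u]=\cE[u,u]$. All functions are real. The
complex case follows by taking real and imaginary parts. We use the following
standard facts, see \cite[Chapters 1--3]{FOT}.

\begin{itemize}
\item[(D1)] $\cD$ is stable under Lipschitz maps that fix $0$, and
$\cD\cap L^\infty$ is an algebra. We have $\cE[|u|]\le\cE[u]$. Hence
$\cE[u\wedge v]\le\cE[u]+\cE[v]$ and, taking $u=f-g$,
\begin{equation}\label{disjoint}
\cE[f,g]\le 0\qquad\text{if } f,g\in\cD,\quad f,g\ge0,\quad fg=0 .
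\end{equation}
\item[(D2)] Elements of $\cD$ have quasi-continuous versions, which we always
use. An inequality between them that holds a.e.\ on an open set holds there
quasi-everywhere (q.e.). A convergent sequence in $\cD$ has a q.e.\ convergent
subsequence.
\item[(D3)] $\cE[u,v]=\int d\Gamma(u,v)$, where the energy measure $\Gamma$ is
symmetric, bilinear and positive semidefinite, and charges no set of capacity
zero. The measure $\Gamma(u,v)$ vanishes on open sets where $u$ is constant, and
normal contractions do not increase $\Gamma(u):=\Gamma(u,u)$. For bounded $u,v$
the Leibniz rule $d\Gamma(uv,w)=u\,d\Gamma(v,w)+v\,d\Gamma(u,w)$ holds.
\end{itemize}

For open $U\subset X$, let $\cD_\loc(U)$ consist of the functions that agree on
each compact subset of $U$ with an element of $\cD$. Let $\cA(U)$ consist of the
bounded elements of $\cD$ with compact support in $U$, and put $\cA=\cA(X)$. By
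locality, $\Gamma$ extends to $\cD_\loc(U)$, and $\cE[\Phi,\varphi]$ is defined
for $\Phi\in\cD_\loc(U)$ and $\varphi\in\cA(U)$.

\subsection*{Measure perturbations}
Let $\nu=\nu_+-\nu_-$, where $\nu_\pm$ are Radon measures that charge no set of
capacity zero, and put $|\nu|=\nu_++\nu_-$. Then
\[
\cH:=\cD\cap L^2(|\nu|),\qquad
\|u\|_\cH^2:=\cE[u]+\|u\|^2+\int u^2\,d|\nu| ,
\]
is a Hilbert space containing $\cA$. For a given $E\in\RR$ we write
\[
q[u,v]:=\cE[u,v]+\int uv\,d\nu-E\,(u|v).
\]
This is a bounded form on $\cH$, and $q[|u|]\le q[u]$.

As in \cite{LSV} we assume that, for some $\kappa<1$ and $c_\kappa\ge0$,
\begin{equation}\label{klmn}
\int u^2\,d\nu_-\le\kappa\,\cE[u]+c_\kappa\|u\|^2\qquad(u\in\cD).
\end{equation}
Then $\cE+\nu$ is closed and bounded below on $\cH$. Let $H=H_0+\nu$ be the
associated operator and $E_0:=\inf\sigma(H)$. Thus $E\le E_0$ if and only if
$q\ge0$ on $\cH$. In that case \eqref{klmn} shows that $(q[u]+\|u\|^2)^{1/2}$ is
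an equivalent norm on $\cH$.

\begin{lemma}\label{approx}
Let $\varphi,g\in\cD$ with $0\le\varphi\le g$. There are nonnegative
$\psi_n\in\cD\cap C_c(X)$ such that $\psi_n\wedge g\to\varphi$ q.e.\ and weakly
in $\cD$. Moreover, $\cA$ is dense in $\cH$.
\end{lemma}

\begin{proof}
Choose $f_n\in\cD\cap C_c(X)$ converging to $\varphi$ in $\cD$ and q.e., and put
$\psi_n=|f_n|$. The sequence $\psi_n\wedge g$ is bounded in $\cD$. It converges
to $\varphi$ q.e.\ and in $L^2(m)$, hence weakly in $\cD$. If $g=\varphi\in\cH$,
it lies in $\cA$ and, by dominated convergence, converges in $L^2(|\nu|)$ as
well. As $\cH$ is spanned by its nonnegative elements, the subspace $\cA$ is
weakly dense in $\cH$, and therefore dense.
\end{proof}

\subsection*{The intrinsic metric and cut-off functions}
Put
\[
\rho(x,y):=\sup\{|f(x)-f(y)| : f\in\cD_\loc(X)\cap C(X),\ d\Gamma(f)\le dm\}.
\]
The form $\cE$ is \emph{strictly local} if $\rho$ is a finite metric that
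induces the topology of $X$. We assume this for the rest of the section. The
following is then known.
\begin{itemize}
\item[(S1)] For closed $F\neq\emptyset$, the distance function
$\rho_F:=\rho(\cdot,F)$ lies in $\cD_\loc(X)$ and $d\Gamma(\rho_F)\le dm$; see
\cite{Stu} and \cite[Appendix]{BLS}.
\item[(S2)] $(X,\rho)$ is a length space; see \cite{Sto}. In particular, $X$ and
its open balls are path connected.
\end{itemize}
A \emph{cut-off function} is an $\eta\in\cD\cap C_c(X)$ with $0\le\eta\le1$ and
$d\Gamma(\eta)\le C\,dm$ for some $C$. For compact $K$ and small $r>0$, (S1)
shows that $(1-\rho_K/r)^+$ is a cut-off function. It equals $1$ on $K$ and is
supported in any prescribed neighbourhood of $K$.

For bounded $u,w\in\cD$ we have the classical identity of Jacobi, which also
underlies the IMS localisation formula \cite{CFKS}:
\begin{equation}\label{jacobi}
\cE[uw]=\cE[u,uw^2]+\int u^2\,d\Gamma(w).
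\end{equation}
Indeed, by the Leibniz rule both sides are the total mass of
$w^2d\Gamma(u)+2uw\,d\Gamma(u,w)+u^2d\Gamma(w)$.

\begin{lemma}\label{ims}
Multiplication by a cut-off function $\eta$ is bounded on $\cH$, and
\begin{equation}\label{loc}
q[\eta u]=q[u,\eta^2u]+\int u^2\,d\Gamma(\eta)\qquad(u\in\cH).
\end{equation}
\end{lemma}

\begin{proof}
For $u\in\cA$ the Leibniz rule gives $\cE[\eta u]\le2\cE[u]+2C\|u\|^2$, and
\eqref{loc} is \eqref{jacobi} with the same potential terms added on both sides.
Both assertions extend to $\cH$ by density.
\end{proof}

\begin{lemma}\label{exhaust}
If $X$ is noncompact, it is the union of connected, relatively compact open sets
$U_n$ with $\overline{U_n}\subset U_{n+1}$ and $\one_{U_n}\notin\cD$.
\end{lemma}

\begin{proof}
It suffices to enclose a given compact set in one set of this kind. Cover it by
finitely many relatively compact open balls and join their closures by paths.
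This gives a connected compact set $L$. For small $s>0$ the open sets
$W_r=\{\rho_L<r\}$, $0<r\le s$, are relatively compact, and they are connected
by (S2).

Suppose that all $\chi_r:=\one_{W_r}$ lie in $\cD$. As $\chi_r=\chi_r^2$, the
Leibniz rule gives $(1-2\chi_r)\,d\Gamma(\chi_r)=0$, so $\cE[\chi_r]=0$. The
function $f=(s-\rho_L)^+=\int_0^s\chi_r\,dr$ is an $L^2$-limit of Riemann sums,
so $\cE[f]=0$ by closedness. Every multiple of $f$ is then admissible in the
definition of $\rho$, and finiteness of $\rho$ makes $f$ constant. This is
impossible, because $f\ne0$ has compact support.
\end{proof}

\section{Positive weak supersolutions and the bottom of the spectrum}

Strict locality is not needed in this section.

\begin{definition}\label{weak}
Let $U\subset X$ be open and $\Phi\in\cD_\loc(U)\cap L^1_\loc(U,|\nu|)$. We call
$\Phi$ a \emph{weak supersolution} of $H\Phi=E\Phi$ in $U$ if
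$q[\Phi,\varphi]\ge0$ for all nonnegative $\varphi\in\cD\cap C_c(U)$. It is a
\emph{weak solution} if equality holds for all these $\varphi$.
\end{definition}

\begin{remark}\label{test}
The inequality, or equality, then holds for all nonnegative $\varphi\in\cA(U)$.
To see this, apply Lemma~\ref{approx} with some $g\in\cD\cap C_c(U)$,
$g\ge\varphi$, and test with $\psi_n\wedge g$. The energy term converges by weak
convergence, and the other two terms by dominated convergence.
\end{remark}

\begin{theorem}\label{first}
If $H\Phi=E\Phi$ has an a.e.\ positive weak supersolution in $X$, then
$E\le E_0$.
\end{theorem}

\begin{proof}
Since $\cA$ is dense in $\cH$ and $q[|u|]\le q[u]$, it suffices to prove
$q[u]\ge0$ for nonnegative $u\in\cA$. Only the values of $\Phi$ near $\supp u$
will matter, and there $\Phi$ agrees with some nonnegative $\phi\in\cD$. Fix
$\delta>0$ and put
\[
u_k:=(u-k\delta\phi)^+,\qquad w_k:=u_k-u_{k+1}\qquad(k=0,1,2,\dots).
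\]
These functions lie in $\cA$. We have $0\le w_k\le\delta\phi$, and
$w_k=\delta\phi$ wherever $u_{k+1}>0$. So \eqref{disjoint} applies to
$\delta\phi-w_k$ and $u_{k+1}$, whose product is zero q.e. With
Remark~\ref{test} this gives
\[
q[w_k,u_{k+1}]\ge\delta\,q[\Phi,u_{k+1}]\ge0 ,
\qquad\text{and hence}\qquad q[u_k]\ge q[w_k]+q[u_{k+1}].
\]
Now $q\ge-c\|\cdot\|^2$ with $c=|E-E_0|$, and
$\sum_kw_k^2\le\delta\phi\sum_kw_k\le\delta\phi u$. Summing over $k<N$ we obtain
\[
q[u]\ \ge\ \sum_{k<N}q[w_k]+q[u_N]\ \ge\ -c\,\delta\,(\phi|u)-c\,\|u_N\|^2 .
\]
As $\phi>0$ a.e.\ on $\supp u$, dominated convergence gives $\|u_N\|\to0$. Let
$N\to\infty$ and then $\delta\to0$.
\end{proof}

\section{Construction of positive weak solutions}

In this section $\cE$ is strictly local. The next two notions are those of
\cite{LSV}.

\begin{definition}
(1) $H$ satisfies the \emph{Harnack principle} for $E$ if the following holds in
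every connected, relatively compact open set $U$. A sequence of nonnegative weak
solutions of $H\Phi=E\Phi$ in $U$ that is bounded in $L^2(A,m)$ for some
$A\subset U$ with $m(A)>0$ is bounded in $L^2(K,m)$ for every compact
$K\subset U$.

(2) $\cE$ has the \emph{local compactness property} if, for every relatively
compact open $U$, the closure $\cD_0(U)$ of $\cD\cap C_c(U)$ in $\cD$ embeds
compactly into $L^2(X,m)$.
\end{definition}

The Harnack principle improves itself from $L^2$ to $L^1$. This is what will
keep a weak limit away from zero.

\begin{lemma}\label{small}
Assume the Harnack principle for $E$. Let $u_n$ be nonnegative weak solutions in
a connected, relatively compact open set $U$. If $\int_Bu_n\,dm\to0$ for some
$B\subset U$ with $m(B)>0$, then $\|u_n\one_K\|\to0$ for every compact
$K\subset U$.
\end{lemma}

\begin{proof}
Otherwise we pass to a subsequence with $\|u_n\one_K\|\ge\varepsilon>0$ and
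$\int_Bu_n\,dm\le4^{-n}$. Then $\sum_n2^nu_n$ is integrable over $B$, and so it
is bounded on some $A\subset B$ of positive measure. The solutions $2^nu_n$ are
thus bounded in $L^2(A,m)$ but not in $L^2(K,m)$, a contradiction.
\end{proof}

\begin{theorem}\label{second}
Let $H$ satisfy the Harnack principle for $E$. Assume that either
\begin{itemize}
\item[(i)] $E<E_0$ and $X$ is noncompact, or
\item[(ii)] $E=E_0$ and $\cE$ has the local compactness property.
\end{itemize}
Then $H\Phi=E\Phi$ has an a.e.\ positive weak solution in $X$.
\end{theorem}

\begin{proof}
In both cases $q\ge0$, so $(q[u]+\|u\|^2)^{1/2}$ is an equivalent norm on $\cH$.
Take $U_n$ from Lemma~\ref{exhaust}, or $U_n=X$ if $X$ is compact. Let $\eta_n$
be a cut-off function that equals $1$ on $\overline{U_n}$ and is supported in
$U_{n+1}$. Let $\cH_n$ be the closed subspace of functions in $\cH$ that vanish
a.e.\ outside $U_n$.

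\smallskip
\emph{Step 1: There is a nonnegative $u_n\in\cH$ with $u_n\one_{U_n}\ne0$ and}
\begin{equation}\label{harm}
q[u_n,\varphi]=0\qquad(\varphi\in\cH_n).
\end{equation}

Suppose first that $q\ge\varepsilon\|\cdot\|^2$ on $\cH_n$ for some
$\varepsilon>0$. This always holds in case (i), and it never holds in case (ii)
with $X$ compact. So $X$ is noncompact. Now $q$ is an equivalent scalar product
on $\cH_n$, and so it attains its minimum on $\eta_n+\cH_n$. This affine space
is stable under $u\mapsto|u|$, so there is a minimiser $u_n\ge0$. Its
Euler-Lagrange equation is \eqref{harm}. If $u_n$ vanished on $U_n$, then
$\one_{U_n}=\eta_n-u_n$ would lie in $\cD$, contrary to the choice of $U_n$.

Otherwise we are in case (ii), and there are nonnegative $\varphi_j\in\cH_n$
with $\|\varphi_j\|=1$ and $q[\varphi_j]\to0$. They are bounded in $\cD$. They
lie in $\cD_0(U_{n+1})$, because $\varphi_j=\eta_n\varphi_j$ and multiplication
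by $\eta_n$ maps $\cD$ into that space (use regularity and Lemma~\ref{ims} with
$\nu=0$). Hence a subsequence converges in $L^2(m)$ and, as
$q[\varphi_j]\to0$, also in $\cH$. Its limit $u_n\in\cH_n$ is nonnegative, with
$\|u_n\|=1$ and $q[u_n]=0$. The Cauchy-Schwarz inequality for $q$ gives
\eqref{harm}.

\smallskip
\emph{Step 2: Bounds.} By \eqref{harm}, $u_n$ is a weak solution in $U_n$.
Lemma~\ref{small}, applied to a constant sequence, shows that
$u_n\one_{U_1}\neq0$. We normalise $\|u_n\one_{U_1}\|=1$. Fix $k$. By the
Harnack principle in $U_{k+1}$, the sequence $(u_n)_{n>k}$ is bounded in
$L^2(\supp\eta_k,m)$. For $n>k$ we have $\eta_k^2u_n\in\cH_n$, so \eqref{loc}
and \eqref{harm} give
\[
q[\eta_ku_n]=\int u_n^2\,d\Gamma(\eta_k)\le C_k\int_{\supp\eta_k}u_n^2\,dm .
\]
Thus $(\eta_ku_n)_{n>k}$ is bounded in $\cH$.

\smallskip
\emph{Step 3: The limit.} Along a diagonal subsequence, $\eta_ku_n$ converges
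weakly in $\cH$ to some $v_k$, for every $k$. In particular $u_n\to v_k$ weakly
in $L^2(U_k,m)$. So there is a function $\Phi\ge0$ with $\Phi=v_k$ on $U_k$ for
all $k$, and $\Phi\in\cD_\loc(X)\cap L^2_\loc(X,|\nu|)$. For
$\varphi\in\cD\cap C_c(U_k)$, locality gives
\[
q[\Phi,\varphi]=q[v_k,\varphi]=\lim_nq[\eta_ku_n,\varphi]
=\lim_nq[u_n,\varphi]=0 .
\]
Hence $\Phi$ is a weak solution in $X$. If it vanished on a set $B\subset U_k$
of positive measure, where $k\ge2$, then $\int_Bu_n\,dm\to0$.
Lemma~\ref{small} with $U=U_k$ and $K=\overline{U_1}$ would then contradict
$\|u_n\one_{U_1}\|=1$. So $\Phi>0$ a.e.
\end{proof}

Theorems \ref{first} and \ref{second} combine to the Allegretto-Piepenbrink
theorem.

\begin{corollary}\label{AP}
Let $\cE$ be a regular, strictly local Dirichlet form and let $\nu$ be as in
Section~1. Let $H=H_0+\nu$ satisfy the Harnack principle for every $E\le E_0$.
If $X$ is noncompact or $\cE$ has the local compactness property, then
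\[
\inf\sigma(H)=\sup\{E\in\RR : H\Phi=E\Phi
\text{ has an a.e.\ positive weak solution in }X\}.
\]
Under the local compactness property the supremum is attained.
\end{corollary}

\begin{remark}
Theorem~\ref{second} contains Theorems 3.3 and 3.7 of \cite{LSV}, since the
uniform Harnack principle assumed in the latter includes the Harnack principle
for $E_0$. Corollary~\ref{AP} contains Corollaries 3.6 and 3.8 there. The
equality in \cite[Corollary~3.8]{LSV} is proved under a Harnack
\emph{inequality}, that is, $\operatorname{ess\,sup}\Phi\le
C\operatorname{ess\,inf}\Phi$ on balls for nonnegative solutions. This is the
stronger hypothesis: chaining balls bounds $\Phi$ on $K$ by a multiple of its
essential infimum on a ball that meets $A$ in positive measure. We neither use
nor reprove the standard Perron-Frobenius statements for compact $X$ recorded in
\cite[Theorem~3.5]{LSV}.
\end{remark}

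\section{An application and an example}

\subsection*{The ground state representation}
When $\Phi$ and $\Phi^{-1}$ are locally bounded, the identity \eqref{jacobi}
also yields Theorem~2.3 and Corollaries 2.4 and 2.9 of \cite{LSV}. Part (a)
below is the classical computation, which is also the one made there. In this
part \eqref{klmn} is not required, and $\nu$ need only be given on $U$;
Definition~\ref{weak} and Remark~\ref{test} apply unchanged.

\begin{proposition}
Let $\Phi$ be an a.e.\ positive weak supersolution of $H\Phi=E\Phi$ in an open
set $U$, with $\Phi,\Phi^{-1}\in L^\infty_\loc(U)$.
\begin{itemize}
\item[(a)] For $\varphi\in\cA(U)$ we have
$q[\varphi]\ge\int_U\Phi^2\,d\Gamma(\varphi/\Phi)$, with equality if $\Phi$ is a
weak solution. If $U=X$, then $q\ge0$ on $\cH$.
\item[(b)] Let $\cE$ be strictly local, $U=X$ and $\Phi$ a weak solution. Then
$\varphi/\Phi\in\cD_\loc(X)$ for all $\varphi\in\cH$, and
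\[
q[\varphi,\psi]=\int_X\Phi^2\,d\Gamma(\varphi/\Phi,\psi/\Phi)
\qquad(\varphi,\psi\in\cH).
\]
\end{itemize}
\end{proposition}

\begin{proof}
(a) Near $\supp\varphi$ we have $\Phi=\phi\ge\varepsilon$ for some bounded
$\phi\in\cD$ and some $\varepsilon>0$. By (D1),
$(\phi\vee\varepsilon)^{-1}-\varepsilon^{-1}\in\cD\cap L^\infty$, and so
$w:=\varphi/\Phi\in\cA(U)$. Now \eqref{jacobi} with $u=\phi$ gives
\[
q[\varphi]=q[\Phi,\varphi w]+\int_U\Phi^2\,d\Gamma(w).
\]
Apply Remark~\ref{test} to $\varphi w\ge0$. The last assertion follows by
density.

(b) For a cut-off function $\eta$ and $\varphi\in\cA$, part (a) and
Lemma~\ref{ims} give
$\cE[\eta\varphi/\Phi]\le C\,q[\eta\varphi]\le C'\|\varphi\|_\cH^2$. By density,
multiplication by $\eta/\Phi$ is bounded from $\cH$ to $\cD$. So for
$\varphi\in\cH$ we have $\varphi/\Phi\in\cD_\loc(X)$, and
$\int_K\Phi^2d\Gamma(\varphi/\Phi)$ depends continuously on $\varphi$ for each
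compact $K$. This integral is at most $q[\varphi]$ on $\cA$, and hence on $\cH$.
Letting $K$ increase to $X$, we see that
$\int_X\Phi^2d\Gamma(\varphi/\Phi)$ is a bounded quadratic form on $\cH$. It
equals $q$ on $\cA$, and hence on $\cH$. Polarisation completes the proof.
\end{proof}

\subsection*{Inverse square potentials}
The local bounds that Theorem~\ref{first} dispenses with fail in familiar
situations. Let $H_0=-\Delta$ on $\RR^d$ with $d\ge3$, let $0\ne a<(d-2)/2$, and
put $\nu=-a(d-2-a)|x|^{-2}dx$. Hardy's inequality gives \eqref{klmn}. The
function $\Phi=|x|^{-a}$ is an a.e.\ positive weak solution of $H\Phi=0$ in all
of $\RR^d$. Either $\Phi$ or $\Phi^{-1}$ is unbounded at the origin, so $\Phi$
is admissible in Theorem~\ref{first} but not in \cite[Theorem~2.3]{LSV}.

\end{document}
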